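\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathbb H}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal degree condition in the residue criterion]
{The optimal degree condition in the residue criterion for polynomial ideal membership}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Andersson, a polynomial that annihilates the residue current on $\P^n$ of $F_1,\ldots,F_m$ lies in their ideal with no loss of degree, provided that $m\le n$ or that its degree reaches Macaulay's bound. We determine exactly in which degrees the conclusion holds, for all degrees of the $F_j$ and each dimension $k$ of their projective zero set. In particular, the bound can be lowered by $k+1$, however singular the zero scheme is. We also find the exact range for a prescribed smooth zero set when the $F_j$ have large degrees.
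\end{abstract}

\maketitle

\section{Introduction}

Let $F_1,\ldots,F_m$ be nonzero polynomials in $\C^n$, $n\ge1$, and fix integers $d_1\ge\cdots\ge d_m\ge1$ with $\deg F_j\le d_j$. We are concerned with the equation
\begin{equation}\label{div}
\Phi=\sum_1^m F_jQ_j,
\end{equation}
where $\Phi$ is a given polynomial of degree at most $r$. Even when it is solvable, the degrees of the $Q_j$ may have to be doubly exponential in $n$, \cite{MM}. The best one can hope for is $\deg F_jQ_j\le r$. Classical theorems of Max Noether, \cite{Noe}, and Macaulay, \cite{Mac}, give such solutions in two special situations, and Andersson, \cite{A2}, derived both from one residue criterion.

To state it, let $z=(z_0,\ldots,z_n)$ be homogeneous coordinates on $\P^n$, and let $f_j$ and $\phi$ be the homogenizations of $F_j$ and $\Phi$ of degrees $d_j$ and $r$. With $L=\O(1)$, the tuple $f$ is a section of $E^*=L^{d_1}\oplus\cdots\oplus L^{d_m}$, and $\|f\|^2=\sum|f_j|^2/|z|^{2d_j}$. It gives rise to a residue current $R^f$, see Section~\ref{dual}, supported on the zero set $Z^f\subset\P^n$. We write $(f)$ for the homogeneous ideal generated by the $f_j$. If $\phi\in(f)$, then \eqref{div} has a solution with $\deg F_jQ_j\le r$, and the converse holds when $\deg F_j=d_j$ for all $j$.

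\smallskip
\noindent{\bf Theorem (Andersson).}
{\it If $\phi R^f=0$ and
\begin{equation}\label{old}
m\le n\quad\text{or}\quad r\ge d_1+\cdots+d_{n+1}-n,
\end{equation}
then $\phi\in(f)$.}
\smallskip

The number in \eqref{old} is Macaulay's bound, and it is optimal when $m=n+1$ and $Z^f$ is empty. It has been retained in later work on the residue method, see \cite[Theorem~1.2]{AG} and, for $\P^n$, \cite[Theorem~A]{AW}. It is also the bound in the saturation theorem of Ein, H\`a and Lazarsfeld, \cite{EHL}, where $f$ is assumed to define a smooth scheme and $\phi$ only has to vanish on it.

In this paper we replace \eqref{old} by the optimal condition in terms of the $d_j$ and the dimension of $Z^f$. For $m>n$ we put
$$
\sigma=d_1+\cdots+d_n+d_m-n-1,\qquad k=\dim Z^f,
$$
where $k=-1$ if $Z^f$ is empty. Thus $-1\le k\le n-1$. Our main result is the following.

\begin{thm}\label{main}
Assume that $m>n$ and $\phi R^f=0$. If
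\begin{equation}\label{new}
r\le k\quad\text{or}\quad r\ge\sigma-k,
\end{equation}
then $\phi\in(f)$, so \eqref{div} has a solution with $\deg F_jQ_j\le r$. If $k\ge0$ and at most $k+1$ of the numbers $d_1,\ldots,d_n,d_m$ exceed $1$, then this holds for every $r$.
\end{thm}

The threshold $\sigma-k$ lies below the one in \eqref{old} by $(k+1)+(d_{n+1}-d_m)$. Nothing is assumed about the scheme defined by $f$; it may be singular, nonreduced and of mixed dimension. If $k<r<\sigma-k$ we can apply the theorem to $z_0^{\sigma-k-r}\phi$ and get a solution with $\deg F_jQ_j\le\sigma-k$. The next result shows that these bounds cannot be improved for any choice of $n$, $m$, $d_j$, $k$ and $r$.

\begin{thm}\label{sharp}
Let $m>n$, $d_1\ge\cdots\ge d_m\ge1$ and $-1\le k\le n-1$ be given, with $\sigma\ge2k+2$. If $k\ge0$, assume that at least $k+2$ of the numbers $d_1,\ldots,d_n,d_m$ exceed $1$. Then there are polynomials $F_j$ of degrees exactly $d_j$, with $\dim Z^f=k$, and a polynomial $\Theta$ of degree $1$, with the following property. Whenever $k<r<\sigma-k$, the polynomial $\Phi=\Theta^r$ satisfies $\phi R^f=0$, but each solution to \eqref{div} has
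$$
\max_j\deg F_jQ_j\ge\sigma-k.
$$
Moreover, the homogenization $\theta$ of $\Theta$ satisfies $\|\theta\|\le C\|f\|$.
\end{thm}

\begin{ex}
The case $k=n-1$ can be seen directly; cf.\ the example in the introduction of \cite{EHL}. Let $d\ge2$ and $\theta=z_0+\cdots+z_n$, and take the $n+1$ forms $\theta z_i^{d-1}$. Then $\|\theta\|\le C\|f\|$, so $\theta^rR^f=0$ for $r\ge n$. Since $\theta^{(n+1)(d-2)}$ contains the monomial $(z_0\cdots z_n)^{d-2}$, the form $\theta^r$ is not in $(f)$ for $r\le(n+1)(d-2)+1=\sigma-n$.
\end{ex}

If the zero set is large, then \eqref{new} holds for all $r$.

\begin{cor}
If $m>n$ and $2k+1\ge\sigma$, then $\phi R^f=0$ implies that $\phi\in(f)$, in every degree. In particular, this holds for any number of quadrics whose common zero set in $\P^n$ has dimension at least $n/2$.
\end{cor}

By \cite{A1}, the estimate $\|\phi\|\le C\|f\|$ implies that $\phi^{\min(m,n)}R^f=0$. We therefore get the following global Brian\c con-Skoda theorem, which improves \cite[Corollary~1.4]{A2}; cf.\ also \cite{EL1} and \cite{Hick}.

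\begin{cor}
If $m>n$ and $\|\phi\|\le C\|f\|$, then there are polynomials $Q_j$ with $\sum F_jQ_j=\Phi^n$ and $\deg F_jQ_j\le\max(nr,\sigma-k)$.
\end{cor}

For $r\ge1$ and data as in Theorem~\ref{sharp}, this bound is attained by $\Phi=\Theta^r$.

One can gain much more than $k+1$ if the zero set itself is known. For an algebraic set $Z\subsetneq\P^n$, let $\gamma(Z)$ be the least degree of a nonzero form that vanishes to order at least $\dim W+1$ along each irreducible component $W$ of $Z$. Then $\gamma(\emptyset)=0$ and $\gamma(Z)\ge\dim Z+1$. If $Z$ is finite, $\gamma(Z)$ is the least degree of a hypersurface through $Z$.

\begin{thm}\label{given}
Let $m>n$, let $Z\subsetneq\P^n$ be an algebraic set, and put $\gamma=\gamma(Z)$.

\noindent {\rm (i)} If $Z^f=Z$, $d_m\ge\gamma$ and $\phi R^f=0$, then $\phi\in(f)$ unless $\gamma\le r\le\sigma-\gamma$.

\noindent {\rm (ii)} Assume that $Z$ is smooth, that $\I_Z\otimes L^{d_m-1}$ is globally generated, and that $2\gamma\le\sigma$. Then there are nonzero forms $f_j$ of degrees $d_j$ that generate the sheaf $\I_Z$, and for each $r$ with $\gamma\le r\le\sigma-\gamma$ a form $\phi\notin(f)$ of degree $r$ with $\phi R^f=0$.
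\end{thm}

\begin{remark}
Two cases of Theorem~\ref{main} are essentially known. For $k=-1$ it is Macaulay's theorem, applied to a regular sequence that begins with $f_m$; the number $\sigma+1$ also occurs in the recent bounds for powers of the radical in \cite{LMSZ}. For $m=n+1$ and $k=0$, the sufficiency of \eqref{new} follows from the self-duality of $(f)^{\rm sat}/(f)$, see \cite{SW}, \cite{Ser}, and also \cite{Jou}. The order of vanishing $\dim W+1$ appears in the Cayley-Bacharach theorem of Ein and Lazarsfeld, \cite{EL2}, for a smooth excess component $W$.
\end{remark}

\begin{remark}
When $m>n+1$, the examples in Theorem~\ref{sharp} include multiples of $F_m$ among the generators. We do not determine the optimal bound for minimal systems of generators. Already for $Z^f=\emptyset$ that question belongs to the Eisenbud-Green-Harris conjecture, a proof of which is announced in \cite{OA}.
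\end{remark}

The positive results come from a statement about the whole Koszul complex. Let $\delta_f$ be interior multiplication with $f$ on $\Lambda E$, and let $\nabla_f=\delta_f-\dbar$.

\begin{thm}\label{basic}
Let $\ell\ge0$ and $m>n+\ell$. Let $\nu$ be one of the following numbers:

\noindent {\rm (a)} $\nu=\mu(\dim W+1)$, where $W\subset Z^f$ is an irreducible subvariety along which all the $f_j$ vanish to order at least $\mu\ge1$;

\noindent {\rm (b)} $\nu=\min(\gamma(Z^f),d_m)$.

\noindent Assume that
\begin{equation}\label{range}
r<\sum_{j=m-\ell}^{m-1}d_j+\nu
\quad\text{or}\quad
r\ge\sum_{j=1}^{n+\ell}d_j+d_m-n-\nu.
\end{equation}
Let $\phi\in\O(\P^n,\Lambda^\ell E\otimes L^r)$ satisfy $\delta_f\phi=0$. Then $\phi=\delta_f\chi$ for some $\chi\in\O(\P^n,\Lambda^{\ell+1}E\otimes L^r)$ if and only if
\begin{equation}\label{weak}
\nabla_f(w\w R^f)=\phi\w R^f
\end{equation}
for some form $w$ that is smooth near $Z^f$.
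\end{thm}

In \cite[Theorem~1.6]{A2} this equivalence is proved for $r\ge d_1+\cdots+d_{n+\ell+1}-n$.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{given}\,{\rm (i)}]
Take $\ell=0$. If $\phi R^f=0$, then \eqref{weak} holds with $w=0$, and \eqref{range} says that $r<\nu$ or $r>\sigma-\nu$. Choice (b) gives Theorem~\ref{given}\,(i), and also Theorem~\ref{main} for $k=-1$. If $k\ge0$ we use (a), with $\mu=1$ and $W$ a component of dimension $k$, and get \eqref{new}. The last statement of Theorem~\ref{main} is contained in Lemma~\ref{linear} below.
\end{proof}

Section~\ref{dual} describes the obstruction to global division and a duality that exchanges high and low degrees. In Section~\ref{taylor} we show that the obstruction vanishes in low degrees. This is the main step, and it is done by Taylor expansion along a resolution of a subvariety of $Z^f$. The extremal examples are constructed in Section~\ref{examples}.

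\section{The residue current and duality}\label{dual}

We first recall the construction in \cite{A1}. Forms and currents with values in $\Lambda E$ are regarded as elements of the exterior algebra over $T^*_{0,1}\oplus E$. Then $\delta_f$ and $\dbar$ anticommute, $\nabla_f^2=0$, and $\nabla_f$ is an antiderivation. Let $s$ be the section of $E$ that is dual to $f$, so that $\delta_fs=\|f\|^2$. Outside $Z^f$ put
$$
u=\sum_{q\ge1}u_q,\qquad u_q=\frac{s\w(\dbar s)^{q-1}}{\|f\|^{2q}}.
$$
The currents $\|f\|^{2\lambda}u$ and $\dbar\|f\|^{2\lambda}\w u$, defined for large ${\rm Re}\,\lambda$, continue analytically to $\lambda=0$. Their values there are $U^f$ and $R^f$, and
\begin{equation}\label{ur}
\nabla_fU^f=1-R^f,\qquad\nabla_fR^f=0.
\end{equation}

Let $\O_\ell(r)=\O(\P^n,\Lambda^\ell E\otimes L^r)$. We write its elements as $\sum\phi_Je_J$, where $J$ runs over the subsets of $\{1,\ldots,m\}$ with $\ell$ elements, $\delta_fe_j=f_j$, and $\phi_J$ is a form of degree $r-d_J$, with $d_J=\sum_{j\in J}d_j$. The spaces of smooth forms
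$$
\K_\ell(r)=\bigoplus_{q=0}^n\E_{0,q}(\P^n,\Lambda^{\ell+q}E\otimes L^r)
$$
make up a complex with the maps $\nabla_f\colon\K_{\ell+1}(r)\to\K_\ell(r)$, and we denote its homology by $\H_\ell(r)$. One gets the same homology with currents in place of smooth forms, since this is so for Dolbeault cohomology; see \cite[Section~2]{AW}.

We say that $\phi\in\O_\ell(r)$ is \emph{$\nabla_f$-exact} if $\phi=\nabla_fv$ for some $v\in\K_{\ell+1}(r)$. If $v_q$ denotes the component of bidegree $(0,q)$, this means that
$$
\delta_fv_0=\phi,\qquad\dbar v_q=\delta_fv_{q+1},\quad q\ge0.
$$
In that case $\delta_f\phi=0$. The obstruction to global division lies in the space
$$
N_\ell(r)=\{\phi\in\O_\ell(r);\ \phi\text{ is $\nabla_f$-exact}\}\big/\delta_f\O_{\ell+1}(r).
$$
The next two lemmas are implicit in the proof of \cite[Theorem~2.3]{A2}.

\begin{lma}\label{exact}
A section $\phi\in\O_\ell(r)$ with $\delta_f\phi=0$ is $\nabla_f$-exact if and only if \eqref{weak} has a smooth solution $w$ near $Z^f$.
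\end{lma}

\begin{proof}
If $\phi=\nabla_fv$, take $w=v$. Conversely, by \eqref{ur} and \eqref{weak} the current $v=(-1)^\ell\phi\w U^f+w\w R^f$ solves $\nabla_fv=\phi$, and so there is a smooth solution as well.
\end{proof}

\begin{lma}\label{descent}
If $\phi\in\O_\ell(r)$ and $\phi=\nabla_fv$ with $v_n=0$, then $\phi\in\delta_f\O_{\ell+1}(r)$. In particular, $N_\ell(r)=0$ if $m\le n+\ell$. Here the $f_j$ are allowed to vanish identically.
\end{lma}

\begin{proof}
The top component $v_q$ of $v$ is $\dbar$-closed. If $1\le q\le n-1$, then $v_q=\dbar c$, since $H^{0,q}(\P^n,L^a)=0$ for all $a$. Replacing $v$ by $v+\nabla_fc$ removes this component. In the end $v=v_0$ is holomorphic.
\end{proof}

Now assume that $m>n+\ell$, and put
\begin{equation}\label{prime}
\ell'=m-n-1-\ell,\qquad r'=d_1+\cdots+d_m-n-1-r.
\end{equation}
We identify $\Lambda^mE\otimes L^{r+r'}=L^{-n-1}$ with the canonical bundle. For a current $\alpha$ with values in $\Lambda E\otimes L^{r+r'}$, we let $\int\alpha$ be the integral over $\P^n$ of its component of bidegree $(0,n)$ with values in $\Lambda^mE$. Since $\delta_f\alpha$ has no such component, Stokes' theorem gives
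\begin{equation}\label{stokes}
\int\nabla_f\alpha=0.
\end{equation}
If $\phi=\nabla_fv\in\O_\ell(r)$ and $\psi=\nabla_fv'\in\O_{\ell'}(r')$, we can therefore define
\begin{equation}\label{pair}
\langle\phi,\psi\rangle=\int v\w\psi=\pm\int\phi\w v'.
\end{equation}
The two expressions show that this number depends on neither $v$ nor $v'$, and one of them may be a current. It vanishes if $v$ or $v'$ can be chosen holomorphic, for bidegree reasons. The following consequence of Serre duality reduces to Macaulay's duality when $m=n+1$ and $Z^f=\emptyset$.

\begin{prop}\label{duality}
The pairing \eqref{pair} between $N_\ell(r)$ and $N_{\ell'}(r')$ is perfect.
\end{prop}

\begin{proof}
Serre duality pairs $H^{0,q}(\P^n,\Lambda^iE\otimes L^r)$ perfectly with $H^{0,n-q}(\P^n,\Lambda^{m-i}E\otimes L^{r'})$. Filtering by the exterior degree and using \eqref{stokes} and the five lemma, we find that $(a,b)\mapsto\int a\w b$ is a perfect pairing between $\H_{\ell+1}(r)$ and $\H_{\ell'}(r')$.

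Suppose that $\phi=\nabla_fv$ and that $\langle\phi,\psi\rangle=0$ for all $\nabla_f$-exact $\psi\in\O_{\ell'}(r')$. By symmetry it is enough to show that $\phi\in\delta_f\O_{\ell+1}(r)$. Let $C$ be the kernel of $\delta_f$ in $\O_{\ell'}(r')$. The functional $\psi\mapsto\int v\w\psi$ on $C$ vanishes on the kernel of $C\to\H_{\ell'}(r')$. Hence it is given by a $\nabla_f$-closed element of $\K_{\ell+1}(r)$. After subtracting this element from $v$, we may assume that $\int v_n\w\psi=0$ for all $\psi\in C$.

Up to sign, the transpose of $\delta_f\colon\O_{\ell'}(r')\to\O_{\ell'-1}(r')$ is
$$
\delta_f\colon H^{0,n}(\P^n,\Lambda^{n+\ell+2}E\otimes L^r)\to H^{0,n}(\P^n,\Lambda^{n+\ell+1}E\otimes L^r).
$$
The class of $v_n$ annihilates $C$, so it is in the image of this map. Thus $v_n=\delta_fb+\dbar c$, where $b$ has bidegree $(0,n)$. Now $v-\nabla_fb+\nabla_fc$ has no component of bidegree $(0,n)$, and Lemma~\ref{descent} applies.
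\end{proof}

\section{Taylor expansion along the zero set}\label{taylor}

We will use the Kawamata-Viehweg theorem, \cite[Theorem~4.3.1]{Laz}: \emph{if $A$ is a nef and big line bundle on a projective manifold $X$ of dimension $p$, then}
\begin{equation}\label{kv}
H^{0,q}(X,A^a)=0,\qquad q<p,\quad a<0.
\end{equation}
Related vanishing theorems for thickenings and normal bundles are found in \cite{BBLSZ} and \cite{EHL}. They require the variety to be smooth or at least a local complete intersection. We avoid such assumptions by expanding in the linear coordinates of $\C^{n+1}$ and pulling the coefficients back to a resolution.

\begin{prop}\label{key}
Let $W\subset\P^n$ be an irreducible subvariety of dimension $p\ge0$, along which all the $f_j$ vanish to order at least $\mu\ge1$. Let $\phi\in\O_\ell(r)$ be $\nabla_f$-exact.

\noindent {\rm (i)} There is $\chi\in\O_{\ell+1}(r)$ such that $(\phi-\delta_f\chi)_J=0$ for all $J$ with $r-d_J<\mu(p+1)$.

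\noindent {\rm (ii)} If $\O_{\ell+1}(r)=0$, then all $\phi_J$ vanish to order at least $\mu(p+1)$ along $W$.
\end{prop}

\begin{proof}
Let $\pi\colon X\to W\subset\P^n$ be a projective resolution of singularities. The line bundle $A=\pi^*L$ is nef and big, so \eqref{kv} holds.

A smooth $L^b$-valued $(0,q)$-form on $\P^n$ can be identified with a smooth $(0,q)$-form $g$ on $\C^{n+1}\setminus\{0\}$ that is annihilated by contraction with $\sum\bar z_i\partial/\partial\bar z_i$, and whose pullback under $z\mapsto cz$ is $c^bg$ for each $c\in\C^*$. If we apply $\partial/\partial z_i$ to the coefficients of $g$, we get a form of the same kind with values in $L^{b-1}$. With formal variables $t=(t_0,\ldots,t_n)$ we can thus define
$$
\tau g=\sum_\beta\pi^*\Big(\frac{\partial^{|\beta|}g}{\partial z^\beta}\Big)\frac{t^\beta}{\beta!}.
$$
The map $\tau$ is multiplicative and commutes with $\dbar$. The series $\tau f_j$ only has terms with $\mu\le|\beta|\le d_j$, and its part with $|\beta|=d_j$ is $f_j(t)$.

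Let $\widehat T_{i,q}$ be the space of formal sums
$$
\sum_{|J|=i}\sum_\beta t^\beta g_{J,\beta}\w e_J,\qquad g_{J,\beta}\in\E_{0,q}(X,A^{r-d_J-|\beta|}).
$$
We call $r-d_J-|\beta|$ the \emph{weight} of a term. Let $\delta$ be the antiderivation with $\delta e_j=\tau f_j$, and put $\nabla=\delta-\dbar$. Then $\nabla^2=0$ and $\nabla\tau=\tau\nabla_f$. The operator $\dbar$ preserves weights. The operator $\delta$ does not decrease them, and its weight-preserving part is interior multiplication with $f(t)$.

Since $\delta$ raises the order in $t$ by at least $\mu$, the sums in $\widehat T_{i,q}$ that only have terms with
$$
|\beta|\ge\mu(\ell+p+1-i)
$$
form a subcomplex. We work in the quotient $T_{i,q}$, where these terms are discarded. Notice that $T_{i,q}=0$ for $i>\ell+p$, and that in $T_{\ell,0}$ precisely the terms with $|\beta|<\mu(p+1)$ remain.

If $\phi=\nabla_fv$, then the image $V$ of $\tau v$ in the quotient satisfies
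\begin{equation}\label{V}
\nabla V=\tau\phi,\qquad V=\sum_{0\le q<p}V_q,\qquad V_q\in T_{\ell+1+q,q}.
\end{equation}
We claim that \eqref{V} has a solution with no terms of negative weight. We proceed by descending induction on $q$, starting from $V_p=0$. Let $q<p$, and suppose that the components of index greater than $q$ have no terms of negative weight. Then $\dbar V_q=\delta V_{q+1}$ has none either, so the part $V_q^-$ of negative weight is $\dbar$-closed. If $q=0$, then $V_q^-=0$ by \eqref{kv}. If $q>0$, then \eqref{kv} gives $Y\in T_{\ell+1+q,q-1}$ with $\dbar Y=V_q^-$. Replacing $V$ by $V+\nabla Y$ removes $V_q^-$, and the only other component that changes is $V_{q-1}$. This proves the claim.

We now have $\delta V_0=\tau\phi$ in $T_{\ell,0}$, where all terms of $V_0$ have nonnegative weight. If $\O_{\ell+1}(r)=0$, then $r<d_J$ whenever $|J|=\ell+1$, so there are no such terms. Hence $\tau\phi=0$ in $T_{\ell,0}$, which is (ii).

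To prove (i), we take the parts of weight zero in $\delta V_0=\tau\phi$. That of $\tau\phi$ is $\phi(t)$. That of $V_0$ is a sum of terms $t^\beta g_{J,\beta}e_J$ with $|\beta|=r-d_J$, where the $g_{J,\beta}$ are functions on $X$. Evaluating them at one point of $X$, we get $\chi\in\O_{\ell+1}(r)$, written in the variables $t$, such that
$$
\delta_{f(t)}\chi(t)\equiv\phi(t)\mod(t_0,\ldots,t_n)^{\mu(p+1)}.
$$
All the coefficients here are homogeneous, so (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
By Lemma~\ref{exact} we have to show that $N_\ell(r)=0$. The pair $(\ell,r)$ satisfies the second inequality in \eqref{range} if and only if the pair $(\ell',r')$ in \eqref{prime} satisfies the first one. By Proposition~\ref{duality} we may thus assume that the first inequality holds. It implies that
$$
r-d_J<\nu\quad\text{if }|J|=\ell\text{ and }m\notin J.
$$

Let $\phi\in\O_\ell(r)$ be $\nabla_f$-exact. In case (a), Proposition~\ref{key}\,(i) allows us to modify $\phi$ by an element of $\delta_f\O_{\ell+1}(r)$ so that $\phi_J=0$ whenever $m\notin J$. In case (b) we have $r<d_{m-\ell}+\cdots+d_m$, so $\O_{\ell+1}(r)=0$. By Proposition~\ref{key}\,(ii), each $\phi_J$ then vanishes to order at least $\dim W+1$ along each component $W$ of $Z^f$. Since $\nu\le\gamma(Z^f)$, we again get $\phi_J=0$ whenever $m\notin J$.

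If $\ell=0$ we are done. Otherwise $\phi=e_m\w\phi'$, where $\phi'$ does not contain $e_m$, and
$$
0=\delta_f\phi=f_m\phi'-e_m\w\delta_f\phi'.
$$
Thus $f_m\phi'=0$, and since $f_m$ is nonzero, $\phi=0$.
\end{proof}

\begin{remark}
Suppose that the $f_j$ with $j\in I$ form a regular sequence. Putting $e_j=0$ for $j\in I$ gives a quasi-isomorphism from the Koszul complex of $f$ to the Koszul complex of the remaining forms over $\C[z]/(f_j;\ j\in I)$. Hence a cycle $\phi$ is a boundary as soon as $\phi_J=0$ for all $J$ disjoint from $I$. Using this in the last step above, we see that in \eqref{new} one can replace $\sigma$ by the largest of the numbers $d_J-n-1$ with $J\supset I$ and $|J|=n+1$.
\end{remark}

It remains to treat the case in which many of the $f_j$ are linear.

\begin{lma}\label{linear}
Assume that $m>n$, that $k\ge0$, and that at most $k+1$ of the numbers $d_1,\ldots,d_n,d_m$ exceed $1$. Then $N_0(r)=0$ for all $r$.
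\end{lma}

\begin{proof}
Since $k+1\le n$, we have $d_m=1$. Let $\Pi\supset Z^f$ be the proper linear subspace defined by the linear forms among the $f_j$, and let $\phi=\nabla_fv$. If $\dim\Pi=k$, then $\Pi=Z^f$. In this case $\phi=\delta_fv_0$ vanishes on $\Pi$, so $\phi\in(f)$.

Otherwise $k+1\le\dim\Pi\le n-1$. Then $k+2\le n$, so $d_{k+2}=1$, and $f_j$ vanishes on $\Pi$ for all $j>k+1$. We restrict $v$ to $\Pi$ and put $e_j=0$ for $j>k+1$. This shows that $\phi|_\Pi$ is exact with respect to $f_1,\ldots,f_{k+1}$ on $\Pi$. By Lemma~\ref{descent} it lies in the ideal that these forms generate on $\Pi$, and hence $\phi\in(f)$.
\end{proof}

\section{Extremal examples}\label{examples}

Let $Z\subsetneq\P^n$ be a submanifold, possibly empty or with components of different dimensions. Let $\pi\colon Y\to\P^n$ be the blow-up along $Z$, and let $y$ be a local equation for the exceptional divisor. If $f$ vanishes on $Z$, then $\pi^*f=yf'$ locally on $Y$. The section $f'$ is nowhere zero if and only if $f$ has no zeros outside $Z$ and $df$ is injective on each normal space, that is, if and only if $f$ generates the sheaf $\I_Z$. Since $n+1$ generic members of base point free linear systems on $Y$ have no common point, we obtain the following fact.

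\smallskip
\noindent$(*)$ \emph{If $\I_Z\otimes L^{a_i}$ is globally generated for $i=0,\ldots,n$, then generic sections of these $n+1$ sheaves, one of each, generate $\I_Z$.}
\smallskip

If $f$ generates $\I_Z$, then $\pi^*u_q$ is $y^{-q}$ times the corresponding form built from $f'$, which is smooth. Over a component of $Z$ of codimension $c$, the pullback of a smooth form of bidegree $(n,*)$ is $y^{c-1}$ times a smooth form.

\begin{lma}\label{kill}
Assume that $f$ generates $\I_Z$, and that the form $\psi$ vanishes to order at least $\dim W+1$ along each component $W$ of $Z$. Then $\psi R^f=0$.
\end{lma}

\begin{proof}
Only the components of bidegree $(0,q)$ with $q\le n$ occur in $R^f$. Let $\xi$ be a test form of bidegree $(n,n-q)$. Since $(\dim W+1)+(c-1)=n\ge q$, the form $\eta=\pi^*(\psi u_q\w\xi)$ is smooth on $Y$. The action of $\psi R^f$ on $\xi$ is the value at $\lambda=0$ of
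$$
\int_Y\dbar\|\pi^*f\|^{2\lambda}\w\eta=-\int_Y\|\pi^*f\|^{2\lambda}\,\dbar\eta,
$$
and this value is zero by Stokes' theorem.
\end{proof}

To produce nonzero elements of $N_0(r)$, we let $f$ acquire one extra zero and show that the pairing \eqref{pair} then tends to infinity. The idea comes from the fact that toric residues have poles along the resultant, cf.\ \cite{CDS}.

\begin{prop}\label{pole}
Let $m=n+1$ and $P\in\P^n\setminus Z$. Let $g$ and $h$ be holomorphic sections of $E^*$ such that $g$ generates $\I_{Z\cup\{P\}}$, $h$ vanishes on $Z$, and $h(P)$ is not in the image of $dg(P)$. Let $\psi$ be a form of degree $\gamma\le\sigma/2$ that vanishes to order at least $\dim W+1$ along each component $W$ of $Z$, and let $\theta$ be a linear form. Assume that $\psi(P)\theta(P)\ne0$.

Then, for all small $\varepsilon>0$, the section $f=g+\varepsilon h$ generates $\I_Z$, no $f_j$ is identically zero, and $\psi\theta^{\sigma-2\gamma}\notin(f)$.
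\end{prop}

\begin{proof}
Choose holomorphic coordinates $\zeta$ centered at $P$, and local holomorphic frames for the $L^{d_j}$ of length $1$ at $P$. Then
$$
f(\zeta)=M(\varepsilon,\zeta)+O(\varepsilon^2+|\zeta|^2),\qquad M(\varepsilon,\zeta)=\varepsilon h(P)+dg(P)\zeta,
$$
where the linear map $M\colon\C^{n+1}\to\C^{n+1}$ is invertible. Hence there is a ball $B$ around $P$, with closure disjoint from $Z$, on which $\|f\|$ is comparable to $\varepsilon+|\zeta|$, uniformly for small $\varepsilon$. On the compact set $Y\setminus\pi^{-1}B$ we have $f'=g'+\varepsilon h'$, where $g'$ has no zeros. It follows that $f$ generates $\I_Z$ for small $\varepsilon>0$.

Put $\phi=\psi\theta^{\sigma-2\gamma}$. By Lemma~\ref{kill}, both $\phi$ and $\psi$ annihilate $R^f$, so $\phi=\nabla_f(\phi U^f)$ and $\psi$ are $\nabla_f$-exact. Their degrees add up to $\sigma$. The product $\phi\psi$ vanishes to order at least $\dim W+2$ along each $W$. Therefore the $(n,n)$-form $\pi^*(\phi\psi u_{n+1})$ is smooth on $Y$, and
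\begin{equation}\label{integral}
\langle\phi,\psi\rangle=\int_Y\pi^*(\phi\psi u_{n+1}).
\end{equation}
On $Y\setminus\pi^{-1}B$ the integrand depends smoothly on $\varepsilon$ up to $\varepsilon=0$, so this part of the integral stays bounded as $\varepsilon\to0$.

On $B$ we have $s=\sum\rho_j\bar f_je_j$, where the $\rho_j$ are smooth and $\rho_j(P)=1$. In particular,
$$
|u_{n+1}|\le C\|f\|^{-2n-1}\le C'(\varepsilon+|\zeta|)^{-2n-1}.
$$
Put $\zeta=\varepsilon x$. For fixed $x\in\C^n$, as $\varepsilon\to0$, the section $s/\varepsilon$ tends to $\overline{M(1,x)}$, and $\dbar s$ tends to $\sum d\bar g_j(P)\w e_j$. Thus the coefficient of $\varepsilon^{-1}s\w(\dbar s)^n$ tends to $\pm n!\,\overline{\det M}$. Since $(1+|x|)^{-2n-1}$ is integrable on $\C^n$, dominated convergence gives
$$
\lim_{\varepsilon\to0}\varepsilon\int_B\phi\psi u_{n+1}
=c_0\,\phi(P)\psi(P)\,\overline{\det M}\int_{\C^n}\frac{dV(x)}{|M(1,x)|^{2n+2}},
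$$
where $c_0\ne0$ only depends on the chosen coordinates and frames. The limit is nonzero, so \eqref{integral} is nonzero for small $\varepsilon>0$. Consequently $\phi\notin(f)$. Also $u_{n+1}\not\equiv0$, so no $f_j$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{given}\,{\rm (ii)}]
Let $\psi$ be a form of degree $\gamma$ as in the definition of $\gamma(Z)$. Choose a point $P$ and a linear form $\theta$ with $\psi(P)\theta(P)\ne0$; then $P\notin Z$. For each $j$, the sheaf
$$
\I_{Z\cup\{P\}}\otimes L^{d_j}=(\I_Z\otimes L^{d_j-1})\cdot(\I_P\otimes L)
$$
is globally generated. By $(*)$ there are forms of degrees $d_1,\ldots,d_n,d_m$ that generate $\I_{Z\cup\{P\}}$, and we take them as $g$. A suitable $h$ exists, since the sections of $\I_Z\otimes L^{d_j}$ take arbitrary values at $P$. Proposition~\ref{pole} provides $f_1,\ldots,f_n,f_m$, and we add
\begin{equation}\label{extra}
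f_j=\theta^{d_j-d_m}f_m,\qquad n<j<m,
\end{equation}
which does not change the ideal. For $\gamma\le r\le\sigma-\gamma$, the form $\phi=\psi\theta^{r-\gamma}$ annihilates $R^f$ by Lemma~\ref{kill}. It divides $\psi\theta^{\sigma-2\gamma}$, so it is not in $(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Z$ be a linear subspace of dimension $k$, let $P\notin Z$, and let $\theta$ be a linear form that vanishes on $Z$ but not at $P$. We need forms $g_j$ of degrees $d_1,\ldots,d_n,d_m$ that generate $\I_{Z\cup\{P\}}$. If $k=-1$ they exist by $(*)$.

Suppose that $k\ge0$, and let $b\ge k+2$ be the number of these degrees that exceed $1$. Choose a linear subspace $\Pi$ of dimension $b-1$ that contains $Z$ and $P$. The ideal sheaf of $Z\cup\{P\}$ in $\Pi$ is generated by quadrics. By $(*)$, it is therefore generated by $b$ forms on $\Pi$ of the prescribed degrees. We extend them to $\P^n$ and add $n+1-b$ linear forms that define $\Pi$. This gives $g$.

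Take $h_j=c_j\theta^{d_j}$, with constants $c_j$ such that $h(P)$ is not in the image of $dg(P)$, and take $\psi=\theta^{k+1}$. By Proposition~\ref{pole} and \eqref{extra} we get nonzero forms $f_1,\ldots,f_m$ that generate $\I_Z$, such that
$$
\theta^{\sigma-k-1}\notin(f).
$$

It remains to choose the hyperplane at infinity. For each $r$ with $k<r<\sigma-k$, the linear forms $\theta'$ such that $\theta^r(\theta')^{\sigma-k-1-r}\notin(f)$ make up a Zariski open set. It is nonempty since it contains $\theta$. Pick $\theta'$ in all these sets, not dividing $\theta f_1\cdots f_m$, and choose coordinates so that $z_0=\theta'$. The dehomogenizations $F_j$ and $\Theta$ of $f_j$ and $\theta$ then have degrees exactly $d_j$ and $1$.

Since $f$ generates $\I_Z$, we have $\|\theta\|\le C\|f\|$, and $\theta^rR^f=0$ for $r>k$ by Lemma~\ref{kill}. A solution to \eqref{div} with $\Phi=\Theta^r$ and $\deg F_jQ_j\le\sigma-k-1$ would give $z_0^{\sigma-k-1-r}\theta^r\in(f)$, contrary to the choice of $z_0$.
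\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
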